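# AN EXACT ACTION PRINCIPLE FOR LOCAL WEYL INVARIANCE ON A CURVED WORLD SHEET

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We construct a target space action for the local exact renormalization group equations of the closed bosonic string. It is a second Weyl derivative of the partition function on a sphere with a flat cap. Its variation with respect to any string mode equals an explicit $\kappa$ function applied to the $\beta$ functions. This relation is exact in $\alpha'$ and in the fields, holds at finite cutoff for all mass levels and all curvature couplings, and does not use unitarity. The action is a single integral over target space and has an exact symmetry which deforms general covariance. We compute its kinetic term for every spinless primary field and show that it generates the $n$-point Virasoro-Shapiro amplitudes of arbitrary physical states, once the cap is large compared with $n$ times the cutoff. We also obtain a Curci-Paffuti relation to all orders.

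---

**1.)** The conditions for Weyl invariance of a two dimensional field theory are expected to be the field equations of classical string theory [1]. They should therefore follow from a target space action through a relation

$$\frac{\delta S_{\rm eff}}{\delta\varphi_i}=\kappa^{ij}\beta_j .\tag{1.1}$$

For massless modes this is suggested by the $c$-theorem [2] and has been studied in the loop expansion [3]. The tachyon and the massive modes call for the exact renormalization group (ERG) [4,5].

Schnittger and Ellwanger [6] evaluated the local ERG equations on a curved world sheet to second order in the tachyon, graviton and dilaton. They verified (1.1) for selected terms with few derivatives, and found a Curci-Paffuti relation to second order in the fields. They left open whether some action both satisfies (1.1) far off shell and reproduces the string amplitudes, and whether $\kappa$ can be derived systematically. They also suggested that general covariance is realized in a deformed way.

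Three later results come closest to an answer. Friedan and Konechny [7] proved a nonperturbative gradient formula for the planar $c$-function under assumptions on the infrared behaviour. That function is a normalized correlator, however, and not a target space integral.

Tseytlin's prescriptions [8] differentiate the sphere partition function with respect to the cutoff and do give a target space integral. Ahmadain and Wall [9] showed that they yield the tree amplitudes and the perturbative field equations. At order $n$ the latter are obtained only for perturbations of dimension below $2+2/n$, because of spurious tadpoles.

Ahmadain, Frenkel and Wall [10] removed this restriction by multiplying the planar $c$-function by the sphere partition function. Their argument requires a compact unitary matter sector, with an extension to certain stationary Lorentzian backgrounds. Their action is nonlocal in target space, and they leave its S-matrix for future work.

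Closed string field theory [11] provides an action for all modes, but we know of no exact identity (1.1) relating it to the Weyl anomaly. Gauge invariant ERG equations for massive modes are developed in [12], consistency conditions with a local cutoff in [13], and functional RG methods on curved world sheets in [14].

In this paper we prove (1.1), with an explicit $\kappa$, for an action which is linear in the partition function. There is no restriction on operator dimensions and no assumption of unitarity or infrared decay. We then show that the same action gives the tree amplitudes at all mass levels. We do not prove the converse statement that all its stationary points are Weyl invariant.

Several ingredients are known. The weight $|z|^2$ which we use is that of the $c$-theorem sum rule [15,7,10]. Unnormalized two-point functions of the trace on the round sphere occur in [9,10]. Conformal Killing vectors are used to derive perturbative gradient formulae in [16], and the relation between amplitudes and logarithmic divergences goes back to [4,8,17]. The new step is to work on a sphere with a flat cap, where Möbius covariance removes all contact terms at once.

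Section 2 sets up the ERG equations. In section 3 we define the action and derive $\kappa$. Section 4 treats the kinetic terms, the amplitudes, the symmetry and the Curci-Paffuti relation. Section 5 contains conclusions, and two technical constructions are given in the appendix.

**2.)** The world sheet is the Riemann sphere with a smooth metric $e^\sigma|dz|^2$. We use $d^2z=dz^1dz^2$, $\Box=\partial_a\partial_a$ and $\sqrt gR=-\Box\sigma$. The derivative with respect to $\sigma$ in the direction of a smooth function $\omega$ is written $\delta_\omega$. A Möbius map $\phi$ acts by $\phi^*\sigma=\sigma\circ\phi+\ln|\phi'|^2$.

The free action $\frac1{8\pi}\int d^2z\,\partial_aX^\mu\partial_aX_\mu$ of $d$ bosons has the propagator $G=-\ln|z_1-z_2|^2$, so that $\alpha'=2$. We regularize it as

$$G_{\rm reg}=G-C,\tag{2.1}$$

and require:

a) $G_{\rm reg}$ is smooth in both points and in the metric;

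b) $C$ is a symmetric world sheet scalar, and depends on the metric $g$ and the cutoff $\epsilon$ only through $g/\epsilon^2$;

c) $C(z_1,z_2)$ vanishes at geodesic distances $\ge\epsilon$, and depends only on the metric within a distance $\epsilon$ of $z_1$.

The cutoff is always taken below the injectivity radius. An example is constructed in the appendix. By c) and symmetry, $\delta_\omega G_{\rm reg}$ vanishes unless both arguments lie within $\epsilon$ of the support of $\omega$.

Let $\langle\cdot\rangle$ be the Gaussian average with covariance $G_{\rm reg}$, including the integral over the zero mode of $X$. Because of this integral, terms in the covariance which depend on only one argument drop out, and the average is Möbius covariant. We define unnormalized correlators and the partition function by

$$\langle\!\langle A\rangle\!\rangle=e^{(d-26)S_L}\langle A\,e^{-S}\rangle,\qquad Z=\langle\!\langle1\rangle\!\rangle,\qquad \frac{\delta S_L}{\delta\sigma}=\frac{\sqrt gR}{48\pi}.\tag{2.2}$$

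The functional $S_L$ is Möbius invariant, since $\int\sqrt g\,v\cdot\partial R=0$ for every conformal Killing vector $v$ [18]. We normalize it to vanish on the reference metric of section 3.

The interaction $S[X,\sigma]$ is any reparametrization invariant functional, for instance

$$S=\sum_i\varphi_i\int d^2z\,V_i=\frac1{8\pi}\int d^2z\left[e^\sigma T+H_{\mu\nu}\partial_aX^\mu\partial_aX^\nu+\sqrt gR\,\Phi+\dots\right].\tag{2.3}$$

The index $i$ includes the momentum. The dots contain the massive modes and all further couplings to the curvature.

The formulae of this section and the next hold in either of two settings.

- In the *weak field expansion*, $S$ is a formal power series. Its coefficients are finite sums of integrated products of plane wave operators, with kernels depending smoothly on the metric. The zero mode integral selects total momentum zero, and we drop its volume. The signature is arbitrary and the momenta may be complex.
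- *Nonperturbatively*, the target is a Euclidean torus of any size and ${\rm Re}\,S$ is bounded below. All functionals, and their derivatives in $X$ and $\sigma$, are assumed polynomially bounded in sup norms of derivatives of $X$. The bounds are locally uniform in $\sigma$, so that we may differentiate under the integral.

We need two standard Gaussian identities. With $\Delta[k]=\int d^2z_1d^2z_2\,k(z_1,z_2)\,\delta^2/\delta X^\mu(z_1)\delta X_\mu(z_2)$, the first is

$$\delta_\omega\langle A\rangle=\langle\nabla_\omega A\rangle,\qquad \nabla_\omega=\delta_\omega+\tfrac12\Delta[\delta_\omega G_{\rm reg}].\tag{2.4}$$

The second is the Schwinger-Dyson equation $\langle\!\langle E_\mu(z)A\rangle\!\rangle=0$, where

$$E_\mu(z)A=\frac{\Box X_\mu(z)}{4\pi}A+\int d^2z'\,1_{\rm reg}(z,z')\left(\frac{\delta A}{\delta X^\mu(z')}-A\frac{\delta S}{\delta X^\mu(z')}\right).\tag{2.5}$$

The kernel $1_{\rm reg}=-\Box_zG_{\rm reg}/4\pi$ has range $\epsilon$.

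The Weyl anomaly $B_\omega=\int d^2z\,\omega(z)B(z)$ is the operator

$$B_\omega=\frac{d-26}{48\pi}\int d^2z\,\omega\sqrt gR+e^S\nabla_\omega e^{-S}+\int d^2z\,d^2z'\,\omega(z)E_\mu(z')F^\mu(z,z').\tag{2.6}$$

The condition $B=0$ is the local ERG equation, eq. (2.4) of [6]. The $\beta$ functions are the metric independent coefficients in the expansion $B=\sum_j\beta_jV_j$. This expansion may be only formal, so we shall work with $B$ itself.

The functional $F$ serves to eliminate redundant operators. It may depend on $X$ in any way. We assume only that it vanishes when the distance between $z$ and $z'$ exceeds some finite $\rho$.

Call an operator *localized* in a region if it depends only on $X$ and the metric in that region. If $A$ is localized at a distance greater than $\rho+\epsilon$ from the support of $\omega$, then

$$\delta_\omega\langle\!\langle A\rangle\!\rangle=\langle\!\langle A\,B_\omega\rangle\!\rangle .\tag{2.7}$$

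Indeed, every term of $\nabla_\omega(Ae^{-S})-A\nabla_\omega e^{-S}$ contains either $\delta_\omega A$, or $\delta_\omega G_{\rm reg}$ contracted with a derivative of $A$. Both vanish. In the last term of (2.6) we have $A\,E_\mu(z')F^\mu=E_\mu(z')(AF^\mu)$, whose correlator is zero. No assumption on the range of $S$ has been used.

**3.)** We now define the action. Fix a length $\ell$ and a reference metric $\sigma_*$ on the sphere with a flat cap,

$$\sigma_*(z)=0\qquad\text{for }|z|\le8\ell .$$

Let $w$ be smooth and supported in $|x|\le\ell$, with $\int d^2x\,w=1$. Let $\chi(r)$ be smooth and nonincreasing, equal to $1$ for $r\le4\ell$ and to $0$ for $r\ge5\ell$. For a functional $W[\sigma]$ put

$$\mathcal DW=\int d^2x\,d^2x'\,\mu(x,x')\frac{\delta^2W}{\delta\sigma(x)\delta\sigma(x')}\bigg|_{\sigma_*},\qquad \mu(x,x')=w(x)\,|x-x'|^2\chi(|x-x'|).\tag{3.1}$$

The action is

$$S_{\rm eff}=-4\pi\,\mathcal DZ .\tag{3.2}$$

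Since it is linear in $Z$, it is a single integral over the zero mode. Its vertices in the fields (2.3) are integrals of smooth Wick contractions over products of spheres. They are therefore entire functions of the momenta, without infrared singularities. At a fixed point with $B=(c-26)\sqrt gR/48\pi$, the identity $\Box|x|^2=4$ gives $S_{\rm eff}=(c-26)Z/3$.

To vary (3.2) we first derive a geometric identity. Let $f(y;\sigma)$ be any density which depends smoothly on $\sigma$ and is Möbius covariant:

$$f(y;\phi^*\sigma)=|\phi'(y)|^2f(\phi(y);\sigma).\tag{3.3}$$

Write $b(y,x;\sigma)=\delta f(y;\sigma)/\delta\sigma(x)$ and $b_\omega=\int d^2x\,\omega(x)\,b(y,x;\sigma)$. We shall express $\mathcal D\int d^2y\,f$ through the values of $b$ at *separated* points $x,y$.

Choose a smooth radial function $\theta(u)$, equal to $1$ for $|u|\le\ell$ and to $0$ for $|u|\ge2\ell$. Denote the second $\sigma$ derivative of $f$ by $f_2(y;x,x';\sigma)$. In $\mathcal D\int f=\int\mu f_2$ insert

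$$1=[1-\theta(x-y)]+\theta(x-y)[1-\theta(x'-y)]+\theta(x-y)\theta(x'-y).$$

Since $f_2$ is symmetric in $x,x'$, the first two terms give

$$K_1[b]=\int d^2y\,d^2x\,d^2x'\,[1-\theta(x-y)]\,[\mu(x,x')+\theta(x'-y)\mu(x',x)]\,\frac{\delta b(y,x;\sigma_*)}{\delta\sigma(x')}.\tag{3.4}$$

In the third term $|y|\le3\ell$ and $\chi=1$. Translate $y$ to the origin using (3.3), and put $\sigma_y(z)=\sigma_*(z+y)$. The term becomes

$$\int d^2y\,d^2u\,d^2u'\,w(y+u)\,|u-u'|^2\theta(u)\theta(u')\,f_2(0;u,u';\sigma_y).$$

Now deform $\sigma_y$ to $\sigma_*$ along $\sigma_{ty}$, $0\le t\le1$. The velocity $y\cdot\partial\sigma_{ty}$ is a smooth function on the sphere which vanishes for $|z|\le5\ell$. The third term therefore equals $K_2[b]+M$, with

$$K_2[b]=\int_0^1dt\int d^2y\,d^2u\,d^2u'\,w(y+u)|u-u'|^2\theta(u)\theta(u')\,\frac{\delta^2b_{y\cdot\partial\sigma_{ty}}(0;\sigma)}{\delta\sigma(u)\delta\sigma(u')}\bigg|_{\sigma_{ty}}.\tag{3.5}$$

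Here and below, the test function in the subscript of $b$ is held fixed under differentiation.

In the remainder $M$ the metric is $\sigma_*$, and the $y$ integral gives $\int w=1$. Expanding $|u-u'|^2$ we obtain

$$M=2\,\delta_{\alpha_0}\delta_\theta f(0)-2\sum_{a=1}^2\delta_{\alpha_a}\delta_{\alpha_a}f(0),\qquad\alpha_0=|u|^2\theta,\quad\alpha_a=u^a\theta .\tag{3.6}$$

This expression contains all the contact terms.

To remove them we use the Möbius maps which fix the origin. For their generators $v$, eq. (3.3) says

$$\delta_{\partial\cdot v+v\cdot\partial\sigma}f(0;\sigma)=(\partial\cdot v)(0)\,f(0;\sigma).$$

Differentiate this in a direction $\alpha$ at $\sigma_*$. With $\tau=\partial\cdot v+v\cdot\partial\sigma_*$ we get

$$\delta_\alpha\delta_\tau f(0)=(\partial\cdot v)(0)\,\delta_\alpha f(0)-\delta_{v\cdot\partial\alpha}f(0).\tag{3.7}$$

Take the dilatation and the special conformal generators,

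$$v_0^{\,b}=\tfrac12u^b,\qquad v_a^{\,b}=\tfrac14\left(2u^au^b-|u|^2\delta^{ab}\right).$$

The corresponding functions $\tau_0,\tau_a$ are smooth on the sphere. On the cap they equal $1$ and $u^a$. Put $\gamma=\frac12|u|^2\,u\cdot\partial\theta$. Since $\sum_av_a^{\,a}=0$ in two dimensions,

$$v_0\cdot\partial\alpha_0=\alpha_0+\gamma,\qquad\sum_av_a\cdot\partial\alpha_a=\tfrac12\gamma .$$

Hence (3.7) gives

$$\delta_{\alpha_0}\delta_{\tau_0}f(0)=-\delta_\gamma f(0),\qquad\sum_a\delta_{\alpha_a}\delta_{\tau_a}f(0)=-\tfrac12\delta_\gamma f(0).\tag{3.8}$$

In the second direction of each term of (3.6), write $\theta=\tau_0+(\theta-\tau_0)$ and $\alpha_a=\tau_a+(\alpha_a-\tau_a)$. Then $M=K_0[b]+K_3[b]$, where

$$K_0[b]=-b_\gamma(0;\sigma_*),\tag{3.9}$$

$$K_3[b]=2\,\delta_{\alpha_0}b_{\theta-\tau_0}(0;\sigma_*)-2\sum_a\delta_{\alpha_a}b_{\alpha_a-\tau_a}(0;\sigma_*).\tag{3.10}$$

The functions $\gamma$, $\theta-\tau_0$ and $\alpha_a-\tau_a$ all vanish for $|u|\le\ell$. We have thus shown

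$$\mathcal D\int d^2y\,f(y)=K[b],\qquad K=K_0+K_1+K_2+K_3,\tag{3.11}$$

where the linear functional $K$ involves $b(y,x;\sigma)$ only at geodesic distances of at least $\ell$. In particular,

$$\mathcal D\int d^2y\,f(y)=0\quad\text{if $f(y)$ depends on the metric only within a fixed distance $<\ell$ of $y$.}\tag{3.12}$$

This disposes of all the tadpoles $\int\sqrt g\,R^p$ of [9,10]. The Liouville action survives because its Lagrangian does not obey (3.3).

Now let $\delta S=\int d^2y\,O(y)$, where $O(y)$ is a covariant density localized within a distance $\rho'$ of $y$. The variation of any mode in (2.3) has $\rho'=0$. The density $f=\langle\!\langle O\rangle\!\rangle$ satisfies (3.3), and $\delta Z=-\int f$. At separated points, (2.7) gives $b=\langle\!\langle O(y)B(x)\rangle\!\rangle$. Inserting this into (3.11), we arrive at our main result.

*For every interaction $S$ and every such variation with $\rho+\rho'+\epsilon<\ell$,*

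$$\boxed{\;\delta S_{\rm eff}=4\pi\,K\big[\langle\!\langle O(y)B(x)\rangle\!\rangle\big].\;}\tag{3.13}$$

*In a basis of operators this is (1.1), with*

$$\kappa^{ij}=4\pi\,K\big[\langle\!\langle V_i(y)V_j(x)\rangle\!\rangle\big].\tag{3.14}$$

The strict inequality ensures that (2.7) holds for all nearby metrics, so that it may be differentiated as $K$ requires. In particular, every solution of the local ERG equation is stationary with respect to all string modes.

The first term of $K$ has a simple meaning. If $b=b_0|x-y|^{-4}$ with a constant $b_0$, then $K_1=K_2=K_3=0$ and

$$K[b]=-\pi b_0\int_0^\infty dr\,\theta'(r)=\pi b_0 .\tag{3.15}$$

Thus $K_0$ is the unnormalized Zamolodchikov metric, averaged over an annulus. The other three terms are its exact completion.

**4.)** A relation (1.1) alone does not identify a string action, since any expression quadratic in the $\beta$ functions would also satisfy one. We therefore evaluate (3.2) in the weak field expansion, with $d=26$ and $F=0$.

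Let $V$ be a Virasoro primary of weights $(h,h)$, given by a polynomial in $\partial^kX$ and $\bar\partial^kX$ times $e^{ipX}$. Put

$$\hat V=e^{-\frac12\Delta[G_{\rm reg}]}V .$$

Since $C$ is a scalar, $\hat V$ transforms under holomorphic changes of coordinate exactly like the conformally normal ordered operator. Hence $e^{(1-h)\sigma}\hat V$ is a covariant density localized within $\epsilon$. Moreover $\nabla_\omega\hat V=0$.

We begin with the kinetic terms, assuming $2\epsilon<\ell$. Take two primaries with opposite momenta and $\langle V_1V_2\rangle=\mathcal A_2|z_{12}|^{-4h}$, and let

$$S=\int d^2z\,e^{(1-h)\sigma}(\lambda_1\hat V_1+\lambda_2\hat V_2).$$

Up to a term annihilated by (3.12), the coefficient of $\lambda_1\lambda_2$ in $Z$ is $\mathcal A_2W_h$, with

$$W_h=\int d^2z_1d^2z_2\,e^{(1-h)(\sigma(z_1)+\sigma(z_2))}\,|z_{12}|^{-4h}\,\psi .$$

Here $\psi$ is a smooth function of the geodesic distance which vanishes near zero and equals $1$ beyond $\epsilon$. The number $\mathcal DW_h$ is entire in $h$. For ${\rm Re}\,h<\frac12$ we may drop $\psi$, again by (3.12). Since $\mu(x,x)=0$, we find

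$$\mathcal DW_h=2(1-h)^2\int d^2u\,\chi\,|u|^{2-4h}=\pi(1-h)\,m(h),\qquad m(h)=-\int_0^\infty dr\,\chi'(r)\,r^{4-4h}.\tag{4.1}$$

The final expression is entire, so it equals $\mathcal DW_h$ for all $h$. Therefore

$$S_{\rm eff}\big|_{\lambda_1\lambda_2}=4\pi^2(h-1)\,m(h)\,\mathcal A_2 .\tag{4.2}$$

This does not depend on $C$. We have $m(1)=1$, and $m(h)>0$ for all real $h$. Thus at every mass level the kinetic term of a non-null primary has a simple zero on the mass shell, and no other zero at real $h$. Since $\beta_j=(h-1)\lambda_j$ to first order, the corresponding entry of $\kappa$ is $4\pi^2m(h)\mathcal A_2$.

We turn to the amplitudes. Let $V_1,\dots,V_n$, $n\ge3$, be $(1,1)$ primaries of any mass levels, with $\sum p_i=0$. For a subset $I$ put $P_I=\sum_{i\in I}p_i$. We assume generic kinematics,

$$\tfrac12P_I^2\notin\mathbb Z\qquad\text{for }2\le|I|\le n-2 .$$

Collisions of at most $n-2$ points are then defined by the usual analytic continuation, recalled in the appendix. In particular this defines the Virasoro-Shapiro amplitude

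$$\mathcal A_n=\int d^2z_3\cdots d^2z_{n-1}\,\langle V_1(0)V_2(1)V_3(z_3)\cdots V_{n-1}(z_{n-1})V_n(\infty)\rangle ,\tag{4.3}$$

where the contractions use $G$.

The tree amplitude of an action is obtained as follows [19]. One introduces parameters with $\lambda_i^2=0$ and solves the field equations through order $n-2$, starting from $\sum\lambda_iV_i$. The amplitude is the coefficient of $\lambda_1\cdots\lambda_n$ in the value of the action. We shall prove the following statement.

*For $n\epsilon<\ell$ there is an interaction $S=\sum_i\lambda_i\int\hat V_i+\dots$ which solves $B=0$, and hence $\delta S_{\rm eff}=0$, through order $n-2$. On this solution*

$$S_{\rm eff}\big|_{\lambda_1\cdots\lambda_n}=(-1)^{n-1}\,4\pi^3\,\mathcal A_n .\tag{4.4}$$

First we construct the solution. Let $\Delta_{ij}[k]$ contract the $i$th with the $j$th factor of a product, using the kernel $k$. For $|I|\le n-2$ put

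$$\Psi_I=e^{\sum_{i<j}\Delta_{ij}[C]}\prod_{i\in I}\hat V_i(z_i)=e^{-\frac12\Delta[G_{\rm reg}]}\;e^{\sum_{i<j}\Delta_{ij}[G]}\prod_{i\in I}V_i(z_i).\tag{4.5}$$

The first form shows that $\Psi_I$ is covariant. The second shows that $\nabla_\omega\Psi_I=0$.

Define connected parts by writing $\Psi_I$ as the sum, over all partitions of $I$, of the products of $\Psi^c_J$ over the blocks $J$. The first form of (4.5) factorizes whenever the points split into two groups at a distance $\ge\epsilon$. Hence $\Psi^c_I$ is supported on clusters of diameter at most $(|I|-1)\epsilon$. With $\lambda_I=\prod_{i\in I}\lambda_i$, set

$$S=-\sum_{1\le|I|\le n-2}(-1)^{|I|}\lambda_I\int\prod_{i\in I}d^2z_i\;\Psi^c_I .\tag{4.6}$$

For $|I|\le n-2$ the coefficient of $\lambda_I$ in $e^{-S}$ is $(-1)^{|I|}\int\Psi_I$. Therefore $B_\omega=e^S\nabla_\omega e^{-S}$ starts at order $n-1$.

Next we show that the left side of (4.4) is independent of $\epsilon$. Let $Z_n$ be the coefficient of $\lambda_1\cdots\lambda_n$ in $Z$. By the support properties above, $B_\omega$ is localized within $(n-1)\epsilon$ of the support of $\omega$. If the supports of $\omega$ and $\omega'$ are more than $n\epsilon$ apart, (2.7) gives

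$$\delta_{\omega'}\delta_\omega Z=\langle\!\langle B_\omega B_{\omega'}\rangle\!\rangle .$$

This is of order $2n-2>n$. Thus $\delta_\omega Z_n$ depends only on the metric within $n\epsilon$ of the support of $\omega$.

It follows that, for $x$ in the support of $w$, the Hessian of $Z_n$ is a translation invariant distribution $\Pi(x-x')$ of range at most $n\epsilon$. So $\mathcal DZ_n=\int d^2u\,|u|^2\Pi(u)$ is the same for all admissible choices of $\sigma_*$, $w$, $\chi$ and $\ell>n\epsilon$. By b), enlarging all these data by a dilatation is equivalent to decreasing $\epsilon$. We may therefore compute $\mathcal DZ_n$ in the limit $\epsilon\to0$ at fixed geometry.

To do so, apply (3.13) to $\delta S=\partial S/\partial\lambda_n$ at $\lambda_n=0$. Choosing $y=z_n$ gives $O(y)=\hat V_n(y)+O(\lambda)$, with $\rho'\le(n-2)\epsilon$. In this background $B$ is proportional to $\lambda_N$, where $N=\{1,\dots,n-1\}$.

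Let $\Psi_N^<$ be the sum of $\prod\Psi^c_J$ over the partitions of $N$ with at least two blocks, and put

$$t^\epsilon_\sigma=\langle\hat V_n(y)\,\Psi^<_N\rangle .$$

For $y$ away from the support of $\omega$, eq. (2.4) shows that the coefficient of $\lambda_N$ in $\langle\!\langle O(y)B_\omega\rangle\!\rangle$ is

$$b_\omega(y;\sigma)=(-1)^{n-1}\int d^2z_1\cdots d^2z_{n-1}\;\delta_\omega t^\epsilon_\sigma .\tag{4.7}$$

Unless the $n-1$ points form a single cluster, $\Psi_N^<$ agrees with the expression (4.5) for $I=N$, which is annihilated by $\nabla_\omega$. The integrand of (4.7) is therefore supported on single clusters near the support of $\omega$.

Send $y$ to infinity by a Möbius map, and put $z_i=x+\epsilon\zeta_i$ with $\zeta_1=0$. Covariance and b) give $t^\epsilon_\sigma(z)=\epsilon^{-2(n-2)}\,t^1_{\sigma(x+\epsilon\,\cdot)}(\zeta)$, so that

$$b_\omega(\infty;\sigma)=(-1)^{n-1}\int d^2x\int d^2\zeta_2\cdots d^2\zeta_{n-1}\;\delta_{\omega(x+\epsilon\,\cdot)}\,t^1_{\sigma(x+\epsilon\,\cdot)}(\zeta).\tag{4.8}$$

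The inner integral is a fixed smooth functional of the restrictions of $\sigma(x+\epsilon\,\cdot)$ and $\omega(x+\epsilon\,\cdot)$ to a bounded disc. As $\epsilon\to0$ these tend, with all derivatives, to the constants $\sigma(x)$ and $\omega(x)$. Thus (4.8) converges together with its $\sigma$ derivatives. The convergence is uniform on the compact set of points and metrics which occur in $K$.

For constant $\sigma$, covariance gives $t^1_\sigma(\zeta)=e^{(n-2)\sigma}t^1_0(e^{\sigma/2}\zeta)$. Its derivative is a divergence in the $2(n-2)$ real variables $\zeta$:

$$\partial_\sigma t^1_\sigma=\tfrac12\,\partial_\zeta\cdot(\zeta\,t^1_\sigma).$$

For large $\zeta$, $t^1_\sigma$ is the unregularized correlator $t$, which obeys $t(s\zeta)=|s|^{-2(n-2)}t(\zeta)$ for complex $s$. Let $\eta(\zeta)$ be smooth, of compact support, and equal to $1$ on a large ball. Writing $\zeta=s\,(1,z_3,\dots,z_{n-1})$ and integrating first over $s$, we get

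$$\int d\zeta\,\partial_\sigma t^1_\sigma=-\frac12\int d\zeta\;t\;\zeta\cdot\partial\eta=\pi\mathcal A_n ,\tag{4.9}$$

because $\int d^2s\,|s|^{-1}\partial_{|s|}\eta=-2\pi$ on every complex line.

Returning to finite $y$, the limit of $b$ is $(-1)^{n-1}\pi\mathcal A_n|x-y|^{-4}$, independently of $\sigma$. Eqs. (3.13) and (3.15) now give (4.4).

The normalizations can be checked in two ways. First, a unit normalized primary exchanged with three-point coefficients $c_1,c_2$ contributes $\pi c_1c_2/(h-1)$ to $\mathcal A_4$. Its contribution to (4.4) is

$$-\frac{(4\pi^3c_1)(4\pi^3c_2)}{4\pi^2(h-1)},$$

which is the exchange diagram built from (4.2) and the case $n=3$.

Second, take the fields in (2.3) to multiply normal ordered operators. Then (4.2) near the mass shell and (4.4) for three tachyons give

$$S_{\rm eff}=\int d^dx\left[\frac14(\partial_\lambda H_{\mu\nu})^2+\frac1{64}(\partial T)^2-\frac1{32}T^2+\frac1{768}T^3+\dots\right]\tag{4.10}$$

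for transverse traceless $H$. The first term is the quadratic part of the Einstein term $-\sqrt GR$. All four coefficients agree with eq. (4.10) of [6].

Let us now allow general $d$ and $F$ again, and discuss covariance. For any local world sheet scalars $\xi^\mu(z)$, the variation $\delta_\xi S=-\int d^2z\,E_\mu(z)\xi^\mu(z)$ leaves $Z$ unchanged on every metric, by the Schwinger-Dyson equation. It is therefore an exact symmetry of $S_{\rm eff}$. For $\xi^\mu=\xi^\mu(X)$ it reads

$$\begin{aligned}\delta_\xi S={}&\frac1{8\pi}\int d^2z\,(\partial_\mu\xi_\nu+\partial_\nu\xi_\mu)\,\partial_aX^\mu\partial_aX^\nu\\&+\int d^2z\,d^2z'\,\xi^\mu(X(z))\,1_{\rm reg}(z,z')\frac{\delta S}{\delta X^\mu(z')}-\int d^2z\,1_{\rm reg}(z,z)\,\partial_\mu\xi^\mu .\end{aligned}\tag{4.11}$$

The first term is the linear gauge transformation of the graviton, and the last is a Jacobian. The middle term would be the Lie derivative if $1_{\rm reg}$ were a delta function. At finite cutoff it mixes the mass levels. This is a deformed covariance of the kind suggested in [6].

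Finally we derive the Curci-Paffuti relation. That the constancy of $\beta_\Phi$ follows from the commutativity of Weyl variations is known [20,3]. Eq. (2.7) turns this into an explicit off-shell relation. Write

$$B=\frac1{8\pi}\sqrt gR\,\beta_\Phi(X)+B',$$

where $B'$ contains all other operators. Assume $\rho+\epsilon<\ell$. Let $A$ be a vertex operator at $z=\infty$, and let $\omega,\omega'$ be supported in $|z|\le2\ell$. By (2.7),

$$\delta_\omega\langle\!\langle AB_{\omega'}\rangle\!\rangle=\delta_{\omega'}\langle\!\langle AB_\omega\rangle\!\rangle .$$

On the cap we have $R=0$ and $\delta_\omega(\sqrt gR)=-\Box\omega$. With $j_a=\omega\partial_a\omega'-\omega'\partial_a\omega$, an integration by parts gives

$$\int d^2z\,j_a\,\langle\!\langle A\,\partial_aX^\mu\,\partial_\mu\beta_\Phi\rangle\!\rangle=8\pi\left(\delta_\omega\langle\!\langle AB'_{\omega'}\rangle\!\rangle-\delta_{\omega'}\langle\!\langle AB'_\omega\rangle\!\rangle\right).\tag{4.12}$$

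Choose $\omega=w$ and $\omega'=\bar z\theta$, so that $\int d^2z\,j^z=4$. Let $A$ create the oscillator state $\langle p|\alpha_1^\nu$.

At order zero in the background, this state has a $z$ independent overlap with $\partial_zX^\mu e^{ipX}$, equal to a nonzero multiple of $\delta^{\mu\nu}$. It has no overlap with $\partial_{\bar z}X^\mu e^{ipX}$. The left side of (4.12) is then a nonzero multiple of the Fourier component of $\partial^\nu\beta_\Phi$ at momentum $p$.

The linear map acting on $\partial_\mu\beta_\Phi$ in (4.12) can therefore be inverted order by order, by a geometric series. This expresses $\partial_\nu\beta_\Phi$ linearly through the other $\beta$ functions, to all orders in the fields and in $\alpha'$ and with all massive modes present.

**5.)** We have shown that the variation of the functional (3.2) is an explicit linear expression in the $\beta$ functions of the local ERG equation, for all string modes and arbitrarily far off shell. The $\kappa$ function is a fixed linear functional of two-point functions at separated points. The same action has the correct kinetic terms for primary fields, generates the tree amplitudes, and is invariant under a deformation of target space diffeomorphisms. The mechanism is that $\mathcal D$ annihilates every integral of a local Möbius covariant density, whatever its dimension, while it detects the Liouville action.

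There are three limitations. First, eq. (3.13) shows that Weyl invariant backgrounds are stationary, and (4.2) excludes spurious linearized solutions among the non-null primaries at real momenta. We have not shown that every stationary point is Weyl invariant up to redundant couplings. For the different action of [10], such a converse is obtained from unitarity.

Second, the regulator and the functional $F$ must have finite range. The particular propagator used for the computations in [6] has power tails and is not covered. Similarly, a given ratio $\ell/\epsilon$ guarantees (4.4) only for $n<\ell/\epsilon$, although this ratio may be chosen as large as one likes. The relation (3.13) for the modes (2.3) has no such restriction on the order.

Third, the analysis is confined to the sphere. It would be interesting to extend it to higher genus and to the superstring, and to relate (3.2) to closed string field theory by a field redefinition.

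### Appendix

We first construct a regulator with the properties a) to c). Let $P_rX(z)$ be the value at $z$ of the harmonic function on the geodesic disc of radius $r$ about $z$ whose boundary values are those of $X$. Put

$$P=\int\frac{dr}\epsilon\,k(r/\epsilon)\,P_r ,$$

where $k$ is smooth, supported in $(\frac18,\frac14)$, and has unit integral. Poisson kernels of smooth domains depend smoothly on the domain. Hence $P$ has a smooth kernel, which depends smoothly and locally on $g/\epsilon^2$. In a chart containing the discs about $z_1$ and $z_2$, define

$$C=G-(P\otimes P)\,G .$$

The operator $P$ reproduces harmonic functions. Therefore $C$ vanishes when the two discs of radius $\epsilon/4$ are disjoint. It is also independent of the chart, since a change of chart alters $G$ by a function harmonic in each argument. This gives a) to c). Up to terms depending on a single argument, $G_{\rm reg}$ is the covariance of the smooth field $PX$, with $X$ the free field. It thus defines a true Gaussian measure, as the nonperturbative setting requires.

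We next recall the analytic continuation used in section 4. At distinct points, each term of (4.5) is a smooth function times

$$\prod_{i<j}|z_{ij}|^{2p_i\cdot p_j}\,z_{ij}^{-k_{ij}}\,\bar z_{ij}^{-l_{ij}},$$

with integers $k_{ij},l_{ij}$. Multiply it by $\prod|z_{ij}|^{2a_{ij}}$ and continue the resulting distribution from large ${\rm Re}\,a_{ij}$ to $a=0$.

After the diagonals are blown up, the product is locally a monomial times a smooth function; see [21] for Koba-Nielsen integrals. The coordinate $u$ normal to the divisor on which the points of $I$ collide appears as $|u|^{2s_I}u^k\bar u^l$, with integers $k,l$ and

$$s_I=\sum_{i<j\in I}(p_i\cdot p_j+a_{ij}).$$

Taylor expansion of a test function and the angular integral show that this distribution has poles only at integer $s_I$. Since $p_i^2/2\in\mathbb Z$ on shell, $s_I$ equals $P_I^2/2$ modulo integers at $a=0$. The continuation is therefore regular there, as long as at most $n-2$ points collide.

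By uniqueness of analytic continuation, the prescription is linear. It commutes with multiplication by smooth functions, with derivatives with respect to the metric, with products over disjoint sets of points, and with holomorphic changes of coordinate. These are the properties used in (4.5) to (4.9). The integral (4.3) is the integral over the projective space of the $\zeta_i$ in (4.9), on which only proper subsets of $N$ can collide.

### References

1. E. Fradkin and A. A. Tseytlin, Nucl. Phys. **B261** (1985) 1; C. Callan, D. Friedan, E. Martinec and M. Perry, Nucl. Phys. **B262** (1985) 593
2. A. B. Zamolodchikov, JETP Lett. **43** (1986) 730
3. A. A. Tseytlin, Phys. Lett. **B194** (1987) 63; H. Osborn, Nucl. Phys. **B308** (1988) 629 and **B363** (1991) 486
4. T. Banks and E. Martinec, Nucl. Phys. **B294** (1987) 733; J. Hughes, J. Liu and J. Polchinski, Nucl. Phys. **B316** (1989) 15
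5. U. Ellwanger and J. Schnittger, Int. J. Mod. Phys. **A7** (1992) 3389
6. J. Schnittger and U. Ellwanger, arXiv:hep-th/9211139
7. D. Friedan and A. Konechny, arXiv:0910.3109
8. A. A. Tseytlin, Phys. Lett. **B208** (1988) 221; arXiv:hep-th/0011033
9. A. Ahmadain and A. C. Wall, arXiv:2211.08607
10. A. Ahmadain, A. Frenkel and A. C. Wall, arXiv:2410.11938
11. B. Zwiebach, Nucl. Phys. **B390** (1993) 33; A. Ahmadain, A. Frenkel and X. Yin, arXiv:2605.20324
12. B. Sathiapalan, arXiv:1408.0484 and arXiv:1412.1973
13. U. Ellwanger, arXiv:2101.07615
14. I. Basile, F. Ferrarin, A. Platania and M. Zatti, arXiv:2611.03781
15. J. Cardy, Phys. Rev. Lett. **60** (1988) 2709
16. M. Reehorst, arXiv:2611.31050
17. J. Liu and J. Polchinski, Phys. Lett. **B203** (1988) 39
18. J.-P. Bourguignon and J.-P. Ezin, Trans. Amer. Math. Soc. **301** (1987) 723
19. I. Aref'eva, L. Faddeev and A. Slavnov, Theor. Math. Phys. **21** (1974) 1165; A. Rosly and K. Selivanov, Phys. Lett. **B399** (1997) 135
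20. G. Curci and G. Paffuti, Nucl. Phys. **B286** (1987) 399; J. Polchinski, as cited in S. de Alwis, Phys. Lett. **B217** (1989) 467
21. M. Bocardo-Gaspar, W. Veys and W. A. Zúñiga-Galindo, arXiv:1905.10879
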